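\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Exponential mixing by comparison]
{A short proof of exponential mixing for 2D SDEs with degenerate L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of L.~Xu's exponential mixing theorem for a planar
system with L\'evy noise in one coordinate and strong dissipation in the other.
Such a system either contracts pathwise or preserves a partial order. In the
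second case the theorem reduces to an inequality for monotone functions of one
real variable. The proof needs no density for the jumps, gives an explicit
threshold for the dissipation, and shows that solutions driven by the same
noise approach each other exponentially fast in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behaviour of the system
\begin{equation}\label{e:SDE}
\begin{cases}
\dif X_1(t)=[-\lambda_1X_1(t)+F_1(X(t))]\,\dif t+\dif z(t),\\
\dif X_2(t)=[-\lambda_2X_2(t)+F_2(X(t))]\,\dif t.
\end{cases}
\end{equation}
Here $\lambda_1$ and $\lambda_2$ are positive, $F$ is a bounded Lipschitz
vector field on $\R^2$, and $z$ is a real L\'evy process.

Xu \cite[Theorem 2.5]{Xu14} proved that \eqref{e:SDE} is exponentially mixing
when $\lambda_2$ is large, for a class of noises containing the symmetric
$\alpha$-stable processes with $0<\alpha<2$. His proof adapts the method of
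Shirikyan \cite{Shi08}. A maximal coupling is attempted at large jumps, and
several nested stopping times record when the two copies return to a ball, come
close, and separate again. Sun, Xie and Xu \cite{SXX19} reorganized this
argument and extended it to SPDEs, still using maximal couplings and the
stopping time estimates of \cite{Xu14}. These are the two proofs of the theorem
known to us. For related results under other hypotheses, see
\cite{PSXZ12,Maj17,LW19} for non-degenerate noises and \cite{PZ18,NR21} for
degenerate ones.

The purpose of this paper is to prove Xu's theorem without maximal couplings,
stopping times or a Lyapunov function. Two solutions are always driven by the
same noise, and the exponential rate comes from the single deterministic
recursion \eqref{e:Rec}. Apart from basic facts on L\'evy processes and
ordinary differential equations, we quote only the Krylov--Bogoliubov theorem.
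The conclusion is also stronger: the two hypotheses of \cite{Xu14} on the
density of the jumps are dropped, so that $z$ may be a Poisson process, and
$\lambda_2>4\|F\|_{\Lip}$ suffices.

Our approach starts from the following observation. If $\lambda_2$ is large and
\eqref{e:SDE} is not already a contraction, then $\lambda_2-\lambda_1$ is
large. The flow then preserves the order defined by the cone
$\{u_1\ge|u_2|\}$, and the noise acts along the axis of this cone. The
ingredients that we combine have a history. Cone invariance under a spectral
gap, with its proof by a quadratic form, comes from the theory of inertial
manifolds \cite{MS88,Zel14}; see \cite{WD07} for stochastic equations. That a
monotone Markov process mixes if the noise can reverse the order of two copies
goes back to Dubins and Freedman \cite{DF66} and Bhattacharya and Lee
\cite{BL88}. The work closest to ours in method is that of Butkovsky and
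Scheutzow \cite{BS20}. They derive exponential ergodicity and synchronization
from such a swap condition, and they bound the distance of ordered points by the
increment of an increasing function; see also \cite{FGS17}. Their criterion
requires second moments of that function. The natural function here is $x_1$,
which need not even be integrable, and we use a direct oscillation estimate
instead. Finally, the idea of moving the times of the jumps rather than their
sizes is used in \cite{NS06,Kul06} to study absolute continuity.

The method relies on there being one forced direction. With several forced
directions the invariant cone no longer splits into two convex halves, and we
do not recover the SPDE theorem of \cite{SXX19}.

Section 2 states the theorem and collects three pathwise bounds. Section 3
contains one lemma on the order and one on the noise. They are combined in
Section 4 to estimate the distance between two solutions, and Section 5 deduces
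the theorem.

\section{Notations and main results}

We write $|\cdot|$ for the Euclidean norm. For a scalar or vector valued
function $f$ on $\R^2$, let $\|f\|_0$ be its supremum norm, $\|f\|_{\Lip}$ its
Lipschitz constant, and $\|f\|_1:=\|f\|_0+\|f\|_{\Lip}$. The real functions
with $\|f\|_1<\infty$ form the space $L_b(\R^2)$. Throughout,
$A:=\operatorname{diag}(-\lambda_1,-\lambda_2)$, $e_1:=(1,0)^T$ and
\[
L:=\|F\|_{\Lip},\qquad \lambda:=\min\{\lambda_1,\lambda_2\},\qquad
b:=\|F\|_1/\lambda .
\]

\subsection{Preliminaries on the noise}
Let $\nu$ be the L\'evy measure of $z$. For $K>0$ put
$\gamma_K:=\nu(\{|s|\ge K\})<\infty$. If $\gamma_K>0$, let $\nu_K$ be the
restriction of $\nu/\gamma_K$ to $\{|s|\ge K\}$. Set
\[
W(t):=\int_0^t\re^{-\lambda_1(t-s)}\,\dif z(s).
\]

\begin{assumption}\label{a:Noise}
There are $\alpha,\beta,K>0$ such that
\begin{itemize}
\item[(H1)] $m_p:=\sup_{t\ge0}\E|W(t)|^p<\infty$ for every $p\in(0,\alpha)$;
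\item[(H2)] $\gamma_K\ge2\beta L$.
\end{itemize}
\end{assumption}

\begin{rem}
Whenever $\nu\ne0$, (H2) holds for some $K$ and $\beta$. These two numbers are
named only to keep track of the constants. If $z$ is symmetric
$\alpha$-stable, then $W(t)$ has the law of $a_tz(1)$ with
$0\le a_t\le(\alpha\lambda_1)^{-1/\alpha}$, so (H1) holds as well.
\end{rem}

\subsection{Main result}
For each c\`adl\`ag path of $z$, the function $X-ze_1$ solves an ordinary
differential equation with a globally Lipschitz right-hand side. Hence
\eqref{e:SDE} has a unique solution $X^x$ starting from $x\in\R^2$. It is
c\`adl\`ag and satisfies
\begin{equation}\label{e:Mild}
X^x(t)=\re^{At}x+\int_0^t\re^{A(t-s)}F(X^x(s))\,\dif s+W(t)e_1 .
\end{equation}
All the solutions $X^x$ are driven by the same $z$. By uniqueness, and because
$z$ has stationary independent increments, both $X^x$ and the pair $(X^x,X^y)$
are time-homogeneous Markov processes. Let $P_tf(x):=\E f(X^x(t))$, and let
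$P_t^*$ be the dual action on probability measures.

\begin{thm}\label{t:Main}
Suppose that Assumption \ref{a:Noise} holds, $\lambda_1>0$ and
$\lambda_2>4\|F\|_{\Lip}$. Then \eqref{e:SDE} has a unique invariant
probability measure $\mu$. For every $p\in(0,\alpha)$ there are $C,c>0$ such
that
\begin{equation}\label{e:Main}
|\langle P_t^*\tilde\mu,f\rangle-\langle\mu,f\rangle|
\le C\re^{-ct}\|f\|_1\Big(1+\int_{\R^2}|x|^p\,\tilde\mu(\dif x)\Big)
\end{equation}
for all $t\ge0$, all $f\in L_b(\R^2)$ and all probability measures $\tilde\mu$
with finite $p$-th moment. The rate $c$ depends only on
$p,K,\beta,\|F\|_1,\lambda_1,\lambda_2$, and $C$ only on these and $m_p$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.5]{Xu14}, with the threshold
$\lambda_0=4\|F\|_1$. Indeed, (H1) is the case $\lambda=\lambda_1$ of
condition (A1) there, and (H2) is condition (A4), with $\beta=\beta_2$.
Conditions (A2) and (A3), on the density of $\nu_K$, are not needed. The
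bound $m_p$ also enters the constants of \cite{Xu14}, through the moment
estimate of Lemma 2.6 and the choice of the radius $M$ in that paper.
\end{rem}

The proof runs as follows. If $\lambda_1\ge2L$, solutions contract pathwise.
Otherwise:

(i) The flow preserves an order (Lemma \ref{l:Order}). The function
$g_t(x)=\E[X_1^x(t)-X_1^0(t)]$ is therefore increasing, and its increments
control $\E|X^x(t)-X^y(t)|$.

(ii) Averaging over one unit of noise makes the increments of an increasing
function at a short scale smaller, by a factor $1-\e$, than its largest
increment at a long scale (Lemma \ref{l:Noise}).

(iii) Since $F$ is bounded, the flow takes the long scale back to the short one
in a fixed time. So the increments of $g_t$ decay geometrically.

\subsection{Pathwise estimates of the solution}
The noise cancels in the difference $u(t):=X^x(t)-X^y(t)$. Thus $u$ is locally
Lipschitz in $t$, and for almost every $t$,
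\begin{equation}\label{e:Diff}
\dot u=Au+v,\qquad v:=F(X^x)-F(X^y),\qquad |v|\le L|u| .
\end{equation}

\begin{lem}
For all $x,y\in\R^2$ and $t\ge0$,
\begin{align}
|X^x(t)-\re^{At}x-W(t)e_1|&\le b,\label{e:Near}\\
|X^x(t)-X^y(t)|&\le\re^{-\lambda t}|x-y|+2b,\label{e:Absorb}\\
|X^x(t)-X^y(t)|&\le\re^{(L-\lambda)t}|x-y|.\label{e:Lip}
\end{align}
\end{lem}

\begin{proof}
The integral in \eqref{e:Mild} has norm at most $\|F\|_0/\lambda\le b$. This
gives \eqref{e:Near}, and hence \eqref{e:Absorb}. By \eqref{e:Diff},
$\frac{\dif}{\dif t}|u|^2\le2(L-\lambda)|u|^2$, which gives \eqref{e:Lip}.
\end{proof}

\section{Construction of the order and a lemma on the noise}

For $x,y\in\R^2$, write
\[
y\preceq x\quad\text{if}\quad x_1-y_1\ge|x_2-y_2| .
\]
This is a translation invariant partial order, and the definition gives
\begin{align}
|y-x|\le\rho\quad&\Longrightarrow\quad
x-2\rho e_1\preceq y\preceq x+2\rho e_1,\label{e:Sandwich}\\
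y\preceq x\quad&\Longrightarrow\quad|x-y|\le2(x_1-y_1).\label{e:First}
\end{align}

\begin{lem}\label{l:Order}
Let $\lambda_2-\lambda_1\ge2L$. If $y\preceq x$, then $X^y(t)\preceq X^x(t)$
for all $t\ge0$.
\end{lem}

\begin{proof}
Let $u,v$ be as in \eqref{e:Diff} and put $Q:=u_2^2-u_1^2$. Since
$|u_2v_2-u_1v_1|\le|u||v|\le L|u|^2$, we have almost everywhere
\[
\tfrac12\dot Q\le-(\lambda_2-L)u_2^2+(\lambda_1+L)u_1^2\le-(\lambda_1+L)Q .
\]
As $Q(0)\le0$, it follows that $Q\le0$, that is, $|u_2|\le|u_1|$ at all times.
If $u_1$ vanishes at some time, then so does $u$, and $u$ remains zero by
uniqueness. Since $u_1$ is continuous and $u_1(0)\ge0$, it is never negative.
Therefore $u_1\ge|u_2|$.
\end{proof}

The next lemma is the only place where the jumps are used.

\begin{lem}\label{l:Noise}
Let $0<\gamma\le\gamma_K$ and $\ell>0$. There are $r>2\ell$ and $\e\in(0,1)$,
depending only on $\ell,\gamma,K,\lambda_1$, such that every nondecreasing
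$h:\R\to\R$ satisfies
\[
\E\big[h(W(1)+\ell)-h(W(1)-\ell)\big]\le(1-\e)\sup_{s\in\R}\,[h(s+r)-h(s)].
\]
\end{lem}

\begin{proof}
Put
\[
\delta:=\frac{K\lambda_1}2,\qquad
n:=\Big\lceil\frac{2\ell\re^{\lambda_1}}{\delta}\Big\rceil,\qquad
r:=n\delta+2\ell,\qquad
\e:=\frac{\re^{-\gamma}\gamma^n}{2^{n+1}n!}.
\]
We first find two copies $\xi,\xi'$ of $W(1)$ such that
\begin{equation}\label{e:Copies}
\PP(2\ell\le\xi'-\xi\le n\delta)\ge2\e .
\end{equation}
Since $\nu\ge\gamma\nu_K$, the process $z$ is, in law, the sum of a L\'evy
process and an independent compound Poisson process with rate $\gamma$ and jump
distribution $\nu_K$. So $W(1)$ has the law of
\[
\xi:=V+\sum_{k=1}^N\eta_k\re^{-\lambda_1U_k},
\]
where $V$ is the contribution of the first process, $N$ is Poisson with mean
$\gamma$, each $\eta_k$ has law $\nu_K$, each $U_k$ is uniform on $[0,1)$, and
all these variables are independent. Define $\xi'$ by the same formula, with
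$U_k$ replaced by the fractional part $U_k'$ of $U_k-K/(2\eta_k)$. Given $V$,
$N$ and $(\eta_k)$, the $U_k'$ are again independent and uniform, so $\xi'$ has
the law of $\xi$.

Consider the event that $N=n$ and $U_k'=U_k-K/(2\eta_k)$ for all $k\le n$.
Because $|K/(2\eta_k)|\le1/2$, its probability is at least
$2^{-n}\PP(N=n)=2\e$. On this event the mean value theorem gives, for $k\le n$
and for either sign of $\eta_k$,
\[
\delta\re^{-\lambda_1}\le
\eta_k\big(\re^{-\lambda_1U_k'}-\re^{-\lambda_1U_k}\big)\le\delta .
\]
Summing over $k$ proves \eqref{e:Copies}.

Now let $H$ be the supremum in the statement, which we may assume finite, and
let $D(s):=h(s+\ell)-h(s-\ell)$, so that $0\le D\le H$. On the event in
\eqref{e:Copies}, the intervals $(\xi-\ell,\xi+\ell)$ and
$(\xi'-\ell,\xi'+\ell)$ are disjoint and lie in one interval of length $r$.
There, $D(\xi)+D(\xi')\le H$ by monotonicity. Hence
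\[
2\,\E D(W(1))=\E[D(\xi)+D(\xi')]\le(2-2\e)H.\qedhere
\]
\end{proof}

\section{An estimate of the pair $(X^x(t),X^y(t))_{t\ge0}$}

No moment of the noise is needed in this section.

\begin{thm}\label{t:Sync}
Suppose that {\rm(H2)} holds and $\lambda_2>4L$. There are $C_0,c_0>0$,
depending only on $K,\beta,\|F\|_1,\lambda_1,\lambda_2$, such that
\[
\E|X^x(t)-X^y(t)|\le C_0\re^{-c_0t}(1+|x-y|),\qquad x,y\in\R^2,\ t\ge0 .
\]
\end{thm}

\begin{proof}
If $\lambda_1\ge2L$, then $\lambda\ge2L$, and \eqref{e:Lip} gives the claim
with $C_0=1$ and $c_0=\lambda/2$. So let $\lambda_1<2L$. Then $b>0$ and
$\lambda_2-\lambda_1>2L$, so Lemma \ref{l:Order} applies. Moreover
$\gamma_K\ge\beta\lambda_1$ by (H2). Take $r$ and $\e$ from Lemma
\ref{l:Noise} with $\gamma=\beta\lambda_1$ and $\ell=8b$, and define
\[
g_t(x):=\E[X_1^x(t)-X_1^0(t)],\qquad
\omega_t(\rho):=\sup_{|x-y|\le\rho}|g_t(x)-g_t(y)| .
\]
By \eqref{e:Absorb}, the variable under the expectation is bounded and
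$\omega_t(\rho)\le\rho+2b$. The function $g_t$ is continuous by \eqref{e:Lip},
and nondecreasing for $\preceq$ by Lemma \ref{l:Order}. Since
$g_t(x)-g_t(y)=\E[X_1^x(t)-X_1^y(t)]$, the Markov property of the pair gives
\begin{equation}\label{e:Markov}
g_{t+s}(x)-g_{t+s}(y)=\E\big[g_t(X^x(s))-g_t(X^y(s))\big],\qquad s,t\ge0 .
\end{equation}

\emph{Step 1.} Let $|x-y|\le3b$. By \eqref{e:Near}, both $X^x(1)$ and $X^y(1)$
are within distance $4b$ of $\re^Ax+W(1)e_1$. By \eqref{e:Sandwich}, both lie
between $\re^Ax+(W(1)-\ell)e_1$ and $\re^Ax+(W(1)+\ell)e_1$ in the order
$\preceq$. The function $h(s):=g_t(\re^Ax+se_1)$ is nondecreasing, so
\eqref{e:Markov} and Lemma \ref{l:Noise} yield
\[
|g_{t+1}(x)-g_{t+1}(y)|\le\E\big[h(W(1)+\ell)-h(W(1)-\ell)\big]
\le(1-\e)\,\omega_t(r).
\]

\emph{Step 2.} Let $T:=\lambda^{-1}\log(r/b)>0$. If $|x-y|\le r$, then
$|X^x(T)-X^y(T)|\le3b$ by \eqref{e:Absorb}. From \eqref{e:Markov} and Step 1
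we obtain
\begin{equation}\label{e:Rec}
\omega_{t+1+T}(r)\le\omega_{t+1}(3b)\le(1-\e)\,\omega_t(r),\qquad t\ge0 .
\end{equation}
Consequently $\omega_t(r)\le(r+2b)(1-\e)^{\lfloor t/(1+T)\rfloor}$.

\emph{Step 3.} For arbitrary $x,y$, put $w:=x+2|x-y|e_1$. Then $x\preceq w$
and $y\preceq w$ by \eqref{e:Sandwich}. Lemma \ref{l:Order} and
\eqref{e:First} give
\begin{align*}
\E|X^x(t)-X^y(t)|
&\le\E|X^w(t)-X^x(t)|+\E|X^w(t)-X^y(t)|\\
&\le2[g_t(w)-g_t(x)]+2[g_t(w)-g_t(y)]\\
&\le4\,(1+3|x-y|/r)\,\omega_t(r).
\end{align*}
In the last line we cut the segments $[x,w]$ and $[y,w]$, each of length at
most $3|x-y|$, into pieces of length at most $r$. The bound of Step 2
completes the proof.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:Main}]
\emph{Step 1.} The semigroup is Feller by \eqref{e:Lip}. By \eqref{e:Near} and
(H1),
\[
\sup_{t\ge0}\E|X^0(t)|^p\le2^p(b^p+m_p),\qquad p\in(0,\alpha).
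\]
So the averages $t^{-1}\int_0^tP_s^*\delta_0\,\dif s$ are tight and have a weak
limit point $\mu$ as $t\to\infty$. For a Feller semigroup every such limit
point is invariant; this is the Krylov--Bogoliubov theorem
\cite[Section 3.1]{DPZ96}. By lower semicontinuity,
\begin{equation}\label{e:Moment}
\int_{\R^2}|y|^p\,\mu(\dif y)\le2^p(b^p+m_p),\qquad p\in(0,\alpha).
\end{equation}

\emph{Step 2.} Fix $p\in(0,\alpha)$ and let $q:=\min\{p,1\}$. We have
$\min\{1,a\}\le a^q$ for $a\ge0$, and
$(1+|x-y|)^q\le1+|x|^q+|y|^q\le3+|x|^p+|y|^p$. Theorem \ref{t:Sync} therefore
gives
\begin{align*}
|P_tf(x)-P_tf(y)|
&\le2\|f\|_1\min\big\{1,\ \E|X^x(t)-X^y(t)|\big\}\\
&\le2C_0^q\,\re^{-qc_0t}\,\|f\|_1\,(3+|x|^p+|y|^p).
\end{align*}
Integrate with respect to $\tilde\mu(\dif x)\mu(\dif y)$. The invariance of
$\mu$ and \eqref{e:Moment} yield \eqref{e:Main}, with $c=qc_0$ and
$C=2C_0^q\big(3+2^p(b^p+m_p)\big)$.

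In particular, $P_tf(x)\to\langle\mu,f\rangle$ for every $x\in\R^2$ and
$f\in L_b(\R^2)$. If $\mu'$ is any invariant probability measure, then
$\langle\mu',f\rangle=\langle\mu',P_tf\rangle\to\langle\mu,f\rangle$ by
dominated convergence. Hence $\mu'=\mu$.
\end{proof}

\end{document}
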